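\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\title{Multistage Matroid Maintenance:\\ A Triply Logarithmic Approximation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Multistage Matroid Maintenance} (Gupta, Talwar and Wieder, ICALP 2014), one has to hold a base of a matroid of rank $r$, for instance a spanning tree, in each of $T$ time steps. Elements have holding costs that vary over time, and an acquisition cost is due whenever an element enters the base. In the basic case all acquisition costs are equal, so that stability is measured by the Hamming distance between consecutive solutions. Gupta et al.\ gave a logarithmic approximation for this case and left open both whether it can be improved and whether the problem is hard at all.

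We show that the approximation threshold is triply logarithmic. We give a deterministic polynomial-time $O(\log\log\log\min\{r,T\})$-approximation algorithm for all matroids. Conversely, for every large fixed $T$, a ratio of $\epsilon\log\log\log T$ is NP-hard to achieve, where $\epsilon>0$ is an absolute constant. A ratio of $\epsilon\log\log\log r$ is impossible unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log\log\log n)})$. If the acquisition costs may differ by a factor $A$, the threshold becomes $\Theta(\log\min\{A,T\}+\log\log\log T)$.
\end{abstract}

\section{Introduction}

A network or a set of suppliers usually has to be kept in operation while prices and availabilities change. Recomputing the best solution every day ignores the cost of moving from one solution to the next. The \emph{multistage} model of Gupta et al.~\cite{GTW} and Eisenstat et al.~\cite{EMS} takes this cost into account. Its central question is how much harder an easy problem becomes once its solutions also have to be stable.

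The simplest measure of stability is the Hamming distance. Bampis, Escoffier, Schewior and Teiller~\cite{BEST} turned it into a bonus, namely the size $n$ of the ground set minus the distance, and obtained constant ratios for all subset maximization problems, even online. This bonus adds a term $n(T-1)$ to the value of every solution sequence, so a constant ratio does not tie the number of changes to that of the optimum. To control the number of changes, one has to pay for the distance itself. In this work, we determine the approximability of the resulting offline problem for matroids, the class for which Gupta et al.\ introduced the model.

\begin{definition}
\emph{(Multistage Matroid Maintenance, MMM.)} We are given
\begin{itemize}
\item a matroid of rank $r\ge1$ on a ground set $N$, through an independence oracle;
\item a number $T$ of time steps and a holding cost $c_t(e)\in[0,\infty]$ for all $t\in[T]$ and $e\in N$;
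\item an acquisition cost $a(e)$ for all $e\in N$.
\end{itemize}
The goal is to find bases $B_1,\dots,B_T$ minimizing
$\sum_{t=1}^T\bigl(c_t(B_t)+a(B_t\setminus B_{t-1})\bigr)$, where $B_0=\emptyset$.
\end{definition}

We assume that the optimal value $\OPT$ is finite. An infinite holding cost makes an element unavailable, so the set of feasible solutions may evolve along with the objective function.

\begin{definition}
\emph{(Types of acquisition costs.)}
\begin{itemize}
\item \emph{Uniform:} $a(e)=1$ for all $e$. A transition then costs half the Hamming distance between the two bases.
\item \emph{General, with spread $A$:} $1\le a(e)\le A$ for all $e$.
\end{itemize}
\end{definition}

Inside asymptotic notation, $\log y$ stands for $\max\{1,\log_2y\}$.

\subsection{Related Work}

Gupta et al.~\cite{GTW} approximated MMM within $O(\log T)$ by a greedy algorithm and within $O(\log(Ar))$ by randomized rounding. They proved logarithmic hardness when the acquisition costs lie in $\{0,1\}$. Their reduction uses free elements to set up a new covering constraint in every step, so it gives nothing for uniform costs. They singled out the uniform case as an open problem, with neither a hardness result nor a sublogarithmic approximation known. We are not aware of later progress on either side. The uniform case contains offline paging, which is solved exactly by Belady's rule~\cite{Belady}.

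Multistage approximability has also been studied for facility location~\cite{EMS,ANS}, matching~\cite{GTW,BELP}, knapsack~\cite{BET,FKNR} and several minimization problems with good linear relaxations~\cite{BEK}. Online, fractional solutions can be maintained with logarithmic competitive ratios~\cite{BCNS,GTW,BBLS}. The roundings of~\cite{GTW} and the recent dynamic contention resolution schemes of Feldman et al.~\cite{FKLS} lose a further logarithmic factor for general matroids. For the different problem of maintaining a low-outdegree orientation of a sparse graph, the amortized number of changes was recently reduced from logarithmic to doubly logarithmic~\cite{Or1,Or2}.

We rely on several known ideas. The reduction to covering by intervals is due to Gupta et al.~\cite{GTW}. Our cores belong to the principal partition of a matroid~\cite{Fujishige} and correspond to the strong components used in graph sparsification~\cite{BK}. Halving a range of levels goes back to van Emde Boas~\cite{vEB}. Our last step is greedy submodular cover~\cite{Wolsey}, stopped early in the spirit of~\cite{BCS}. The lower bound starts from the set cover reduction of Lund and Yannakakis~\cite{LY}, used with small sets as by Trevisan~\cite{Trevisan}.

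\subsection{Summary of Results and Overview}

We prove matching upper and lower bounds for both types of acquisition costs; see Table~\ref{tab}. In particular, uniform costs allow a doubly exponential improvement of the known ratio, but no constant ratio unless $\mathrm P=\mathrm{NP}$.

\begin{table}[t]
\centering
\def\arraystretch{1.15}
\begin{tabular}{lcc}
\toprule
& uniform acquisition costs & acquisition costs of spread $A$\\
\midrule
previous ratio~\cite{GTW} & $O(\log T)$ & $O(\log T)$\\
previous hardness~\cite{GTW} & none & $\Omega(\log T)$ for unbounded $A$\\
\midrule
this work & $\Theta(\log\log\log T)$ & $\Theta(\log\min\{A,T\}+\log\log\log T)$\\
& Theorems~\ref{thm:upper} and~\ref{thm:lower} & Theorems~\ref{thm:lower}, \ref{thm:gupper} and~\ref{thm:glower}\\
\bottomrule
\end{tabular}
\caption{The best ratio achievable in polynomial time, assuming $\mathrm P\ne\mathrm{NP}$. Theorems~\ref{thm:upper} and~\ref{thm:lower} also give tight bounds in terms of the rank.}
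\label{tab}
\end{table}

Subsection~\ref{sec:upper} contains the algorithm. From a fractional solution of total mass $m$, we build a family of static matroids, called tasks, such that spanning all of them solves the multistage problem. Twice the fractional solution spans each task. Hence, if the tasks have total rank $\rho m$, the greedy algorithm loses only $O(\log\rho)$. There are $O(\log r)$ relevant time scales, and treating them one by one would give $\rho=O(\log r)$. We instead recurse on the range of scales and show that, at each depth of the recursion, the ranks telescope to $O(m)$. This gives $\rho=O(\log\log r)$. The main tool is an inequality relating adjacent time intervals (Lemma~\ref{lem:glue}).

Subsection~\ref{sec:lower} contains the lower bounds. The obstacle here is that setting up a covering constraint normally costs as much as satisfying it. We construct an arrangement of intervals in which a constraint is set up once and then acts on $D$ different copies of a set cover instance in turn. This needs a horizon doubly exponential in $D\log D$ and yields hardness $\Omega(\log D)$.

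Section~\ref{sec:general} treats general acquisition costs, and Section~\ref{sec:conclusion} lists open questions.

\section{Model of Uniform Acquisition Costs}

We first give the algorithm and then show that its ratio is optimal up to a constant factor.

\subsection{Upper Bound}\label{sec:upper}

For later use, we carry the spread $A$ through this subsection. The uniform model is the case $A=1$.

\subsubsection{Leases}

A \emph{lease} is a pair $\ell=(e,I)$ of an element $e$ and an interval $I$ of time steps such that $h=\sum_{t\in I}c_t(e)$ is finite, and $|I|=1$ or $h\le a(e)$. Its cost is $\cost(\ell)=a(e)+h$. Let $\cL$ be the set of leases. We view $\cL$ as a matroid in which the leases of an element are parallel copies of it. The \emph{deficiency} of $X\subseteq\cL$ is $d(X)=r-\rk(X)$. It is a supermodular function.

For an interval $I$, let $E(I)$ be the set of leases whose interval contains $I$. A set $S\subseteq\cL$ is a \emph{cover} if $d(S\cap E(t))=0$ for every step $t$. The next lemma is essentially from~\cite{GTW}.

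\begin{lemma}\label{lem:lease}
There is a cover of cost at most $3\,\OPT$. Every cover can be converted in polynomial time into a sequence of bases of no larger cost.
\end{lemma}
\begin{proof}
Consider a maximal interval during which an optimal solution holds $e$, with total holding cost $h$. Cut it from left to right into leases that are as long as possible. Two consecutive ones together have holding cost more than $a(e)$. So there are at most $2h/a(e)+1$ leases, of total cost at most $3h+a(e)$.

Given a cover, let $N_t$ be the set of elements that it leases at time $t$. Obtain $B_t$ by extending $B_{t-1}\cap N_t$ to a base within $N_t$. An element acquired at time $t$ has a lease containing $t$ and stays in the base until that lease ends. Thus distinct acquisitions can be charged to distinct leases. The leases also pay for all holding costs.
\end{proof}

Every cover is feasible for the linear program
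\begin{equation}\label{eq:lp}
\min\Bigl\{\sum_{\ell\in\cL}\cost(\ell)\,x_\ell\ :\ x\ge0,\quad x(E(t)\setminus X)\ge d(X)\ \text{ for all }t\text{ and all }X\subseteq\cL\Bigr\}.
\end{equation}
Its separation problem is submodular function minimization, so it can be solved in polynomial time~\cite{GLS}. Fix an optimal solution $x$, of value $\LP$ and \emph{mass} $m=x(\cL)$. We have $1\le r\le m\le\LP\le3\,\OPT$.

\subsubsection{Cores}

A small fraction of a lease may suffice to raise the rank of $E(I)$. We therefore pass to the part of $E(I)$ on which $x$ is dense. Let
\[
\phi(I)=\max_{X\subseteq E(I)}\bigl(d(X)-2x(E(I)\setminus X)\bigr).
\]
The maximized function is supermodular, so it has a unique largest maximizer, computable in polynomial time. We call it the \emph{core} $F(I)$ and write $\delta(I)=d(F(I))$. Finally, let $\mu(I)$ be the mass of the leases that contain the first step of $I$ but not all of $I$. These leases end in $I$.

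\begin{lemma}\label{lem:core}
For every interval $I$:
\begin{enumerate}
\item[(a)] if $X\subseteq F(I)$, then $\rk F(I)-\rk X\le2x(F(I)\setminus\spn X)$;
\item[(b)] if $I\subseteq I'$, then $F(I')\subseteq F(I)$;
\item[(c)] $0\le\phi(I)\le\delta(I)\le2\mu(I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $F=F(I)$ maximizes $f(X)=d(X)+2x(X)$ over the subsets of $E(I)$. Part (a) is the inequality $f(F)\ge f(F\cap\spn X)$.

For (b), let $F'=F(I')\subseteq E(I')\subseteq E(I)$. Supermodularity and the optimality of $F'$ give $f(F\cup F')\ge f(F)+f(F')-f(F\cap F')\ge f(F)$. As $F$ is the largest maximizer, $F'\subseteq F$.

For (c), taking $X=E(I)$ shows that $\phi(I)=\delta(I)-2x(E(I)\setminus F)$ is nonnegative. The constraint of~\eqref{eq:lp} for $F$ and the first step of $I$ now gives $\delta(I)\le x(E(I)\setminus F)+\mu(I)\le\delta(I)/2+\mu(I)$.
\end{proof}

The cores of two adjacent intervals need not span the matroid together. The next lemma charges their joint deficiency to the growth of $\phi$ and to short leases.

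\begin{lemma}\label{lem:glue}
Let the interval $H$ start right after the interval $I$ ends. Let $\lambda$ be the mass of the leases that contain the first step of $H$ but contain neither $I$ nor $H$. Then
\[
d\bigl(F(I)\cup F(H)\bigr)\le\phi(I\cup H)-\phi(I)-\phi(H)+2\lambda .
\]
\end{lemma}
\begin{proof}
Write $E_1,F_1$ for $E(I),F(I)$ and $E_2,F_2$ for $E(H),F(H)$. Let $\gamma=d(F_1\cup F_2)$ and $u=x\bigl((E_1\cup E_2)\setminus(F_1\cup F_2)\bigr)$. Since $d$ is supermodular and $x$ is additive,
\begin{align*}
d(F_1\cap F_2)&\ge d(F_1)+d(F_2)-\gamma,\\
x\bigl((E_1\cap E_2)\setminus(F_1\cap F_2)\bigr)&=x(E_1\setminus F_1)+x(E_2\setminus F_2)-u .
\end{align*}
We have $E(I\cup H)=E_1\cap E_2$. Taking $X=F_1\cap F_2$ in the definition of $\phi(I\cup H)$ therefore gives
\[
\phi(I\cup H)\ge\phi(I)+\phi(H)-\gamma+2u .
\]
The constraint of~\eqref{eq:lp} for $F_1\cup F_2$ and the first step of $H$ gives $u\ge\gamma-\lambda$, and the claim follows.
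\end{proof}

\subsubsection{Tasks}

Cut the horizon from left to right into \emph{windows}, each as long as possible subject to having $\mu<1/2$. By Lemma~\ref{lem:core}(c) and the integrality of $\delta$, the core of every window is spanning. In each window but the last, leases of mass at least $1/2$ end. So there are at most $\min\{T,2m+1\}$ windows.

Let $K\ge1$ be the smallest power of two with $2^K\ge\min\{r,T\}$. We append dummy windows of one step each until the number of windows is a multiple of $2^K$, and we extend all leases containing step $T$ through them at no cost. The constraints of~\eqref{eq:lp} hold at the dummy steps as well.

The \emph{blocks of level $0$} are the windows. For $1\le i\le K$, the blocks of level $i$ are obtained by joining those of level $i-1$ in consecutive pairs. An \emph{$(i,k)$-prefix} is a nonempty prefix of a level-$k$ block that is a union of level-$i$ blocks. It is \emph{proper} if it is not the whole block. Suffixes are defined symmetrically.

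A \emph{task} is a pair $(I,P)$ with $P\subseteq F(I)$. Its \emph{size} is $\rk F(I)-\rk P$. A set $S$ of leases \emph{completes} the task if $P\cup(S\cap F(I))$ spans $F(I)$. For levels $i<j\le k$, the family $\cT(i,j,k)$ contains, for every proper $(i,j)$-prefix $I$, the task
\begin{equation}\label{eq:task}
\bigl(I,\ F(I\cup H)\cup F(\hat I)\bigr).
\end{equation}
Here $H$ is the level-$i$ block following $I$, and $\hat I\supseteq I$ is the $(i,k)$-prefix with the same last step as $I$. This is a task by Lemma~\ref{lem:core}(b). Informally, it asks to span the core of $I$ once the cores of an extension of $I$ to the right and of an extension to the left are spanned.

Call $[0,K]$ a \emph{range}. If $[i,k]$ is a range with $k-i\ge2$ and midpoint $j$, call $[i,j]$ and $[j,k]$ ranges too. The family $\cT$ used by the algorithm consists of the following tasks, together with those obtained from the same definitions when time is reversed:
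\begin{itemize}
\item the \emph{initial} tasks, which are $(Q,\emptyset)$ for each level-$K$ block $Q$, and $(I,F(I\cup H))$ for each proper $(0,K)$-prefix $I$ and the window $H$ following it;
\item the tasks of $\cT(i,j,k)$ for each range $[i,k]$ with $k-i\ge2$ and midpoint $j$.
\end{itemize}

\begin{lemma}\label{lem:correct}
A set $S$ that completes all tasks of $\cT$ is a cover.
\end{lemma}
\begin{proof}
Call $I$ \emph{served} if $S\cap F(I)$ spans $F(I)$. If $S$ completes $(I,P)$ and $P$ is a union of cores of served intervals containing $I$, then $I$ is served, by Lemma~\ref{lem:core}(b). Going through the initial tasks by decreasing length of $I$, we see that all $(0,K)$-prefixes and $(0,K)$-suffixes are served.

We claim that, for every range $[i,k]$, if all $(i,k)$-prefixes and $(i,k)$-suffixes are served, then so are all level-$i$ blocks. For $k=i+1$, each such block is itself a prefix or a suffix. Otherwise let $j$ be the midpoint. The hypothesis for $[i,k]$ implies the one for $[j,k]$, so by induction all level-$j$ blocks are served. Going through the tasks~\eqref{eq:task} by decreasing length of $I$ shows that all $(i,j)$-prefixes are served. The same holds for the suffixes by symmetry. Induction on $[i,j]$ now proves the claim.

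Hence all windows are served. Their cores are spanning, so $S$ is a cover.
\end{proof}

\begin{lemma}\label{lem:size}
The tasks of $\cT$ have total size at most $(8+20\log_2K)\,m$.
\end{lemma}
\begin{proof}
The sizes of the initial tasks telescope to at most $2r$ per level-$K$ block. If $2^K\ge T$, there is one such block. Otherwise $2^K\ge r$, and there are at most $(2m+1)/r+1\le4m/r$ of them. So the initial tasks contribute at most $8m$.

Let $\delta_i$ and $\phi_i$ be the sums of $\delta$ and $\phi$ over all level-$i$ blocks. By Lemma~\ref{lem:core}(c), both lie in $[0,2m]$. The \emph{level of a lease} is the largest $i$ such that it contains the first step of a level-$i$ block, if there is such an $i$. Let $m_{i,k}$ be the mass of the leases with level in $[i,k)$.

Fix $i<k$. For a level-$i$ block $H$ that is not the first one in its level-$k$ block $Q$, let $Q_{<H}$ be the part of $Q$ before $H$. Define
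\[
\Gamma_{i,k}=\sum_H d\bigl(F(Q_{<H})\cup F(H)\bigr),
\]
where the sum is over all such $H$. Apply Lemma~\ref{lem:glue} to each term. The values of $\phi$ telescope within each $Q$. A lease counted in $\lambda$ starts after the first step of $Q$, contains the first step of $H$, and ends in $H$. It thus has level in $[i,k)$ and is counted for only one $H$. We obtain
\begin{equation}\label{eq:gamma}
0\le\Gamma_{i,k}\le\phi_k-\phi_i+2m_{i,k}.
\end{equation}

Next consider a task~\eqref{eq:task}. Since $F(I\cup H)\subseteq F(H)$, adding $F(\hat I)$ to $F(I\cup H)$ raises the rank at least as much as adding it to $F(H)$. That is,
\[
\delta(I\cup H)-d\bigl(F(I\cup H)\cup F(\hat I)\bigr)\ \ge\ \delta(H)-d\bigl(F(H)\cup F(\hat I)\bigr).
\]
The size of the task is $d(F(I\cup H)\cup F(\hat I))-\delta(I)$, which is therefore at most
\[
\delta(I\cup H)-\delta(I)-\delta(H)+d\bigl(F(H)\cup F(\hat I)\bigr).
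\]
The first three terms telescope within each level-$j$ block. The last one is the term of $\Gamma_{i,k}$ belonging to $H$, because $\hat I=Q_{<H}$. So the total size $s(i,j,k)$ of $\cT(i,j,k)$ satisfies
\begin{equation}\label{eq:s}
0\le s(i,j,k)\le\delta_j-\delta_i+\Gamma_{i,k}\qquad\text{for all }i<j\le k .
\end{equation}

Now let $i<j<k$. Applying~\eqref{eq:s} to the triple $(j,k,k)$ gives $\delta_j\le\delta_k+\Gamma_{j,k}$. By~\eqref{eq:gamma}, we have $\Gamma_{j,k}\le\Gamma_{i,j}+\Gamma_{j,k}\le\phi_k-\phi_i+2m_{i,k}$. Hence
\[
s(i,j,k)\le(\delta_k-\delta_i)+2(\phi_k-\phi_i)+4m_{i,k}.
\]
The ranges of a given length tile $[0,K]$, so for them these bounds sum to at most $\delta_K+2\phi_K+4m\le10m$. There are $\log_2K$ lengths to consider. Cores and blocks are unchanged when time is reversed, so the reversed tasks satisfy the same bound.
\end{proof}

\subsubsection{The Algorithm}

One lease can contribute to many tasks. The algorithm exploits this by greedily reducing the total missing rank
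\[
\Psi(S)=\sum_{(I,P)\in\cT}\Bigl(\rk F(I)-\rk\bigl(P\cup(S\cap F(I))\bigr)\Bigr).
\]
Formally, \texttt{CoreCover} proceeds as follows.
\begin{enumerate}
\item Solve~\eqref{eq:lp}, compute $\cT$, and set $S=\emptyset$.
\item While $\Psi(S)>\LP/A$, add a lease maximizing the decrease of $\Psi$ per unit of cost.
\item While $\Psi(S)>0$, add any lease that decreases $\Psi$.
\item Discard the dummy steps. For each $t$, remove the one-step leases for $t$ that were added in Step~3. Restore full rank at $t$ with as few one-step leases as possible, using only elements of a base of minimum holding cost at $t$.
\item Convert $S$ into a sequence of bases by Lemma~\ref{lem:lease}.
\end{enumerate}

\begin{lemma}\label{lem:ratio}
\texttt{CoreCover} runs in polynomial time and returns a solution of cost at most $\bigl(13+6\ln(A(8+20\log_2K))\bigr)\OPT$.
\end{lemma}
\begin{proof}
There are polynomially many leases and tasks, as $2^K\le\max\{2,r^2\}$. By Lemma~\ref{lem:correct}, $S$ is a cover after Step~3, and Step~4 preserves this.

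For a task $(I,P)$, let $X=P\cup(S\cap F(I))$. Adding any lease of $F(I)\setminus\spn X$ to $S$ lowers the term of this task in $\Psi$ by one. Summing Lemma~\ref{lem:core}(a) over the tasks gives
\[
\Psi(S)\le2\sum_{\ell\in\cL}x_\ell\bigl(\Psi(S)-\Psi(S\cup\{\ell\})\bigr).
\]
So some lease achieves a decrease of at least $\Psi(S)/(2\,\LP)$ per unit of cost. An iteration of Step~2 that lowers $\Psi$ from $p$ to $p'$ therefore costs at most $2\,\LP\,(p-p')/p$. We bound this by $2\,\LP$ for the last iteration and by $2\,\LP\ln(p/p')$ for the others. By Lemma~\ref{lem:size} and $m\le\LP$, Step~2 costs at most
\[
2\,\LP\,\bigl(1+\ln(A(8+20\log_2K))\bigr).
\]

Step~3 adds at most $\LP/A$ leases, and Step~4 does not increase their number. A lease of more than one step costs at most $2A$. A lease added in Step~4 has acquisition cost at most $A$, and the holding costs of all these leases sum to at most $\OPT$. So Steps~3 and~4 together contribute at most $2\,\LP+\OPT$. The claim follows from $\LP\le3\,\OPT$.
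\end{proof}

Since $K=O(\log\min\{r,T\})$, the case $A=1$ gives our main algorithmic result.

\begin{theorem}\label{thm:upper}
In the model of uniform acquisition costs, \texttt{CoreCover} is a deterministic polynomial-time $O(\log\log\log\min\{r,T\})$-approximation algorithm for MMM.
\end{theorem}

\subsection{Lower Bounds}\label{sec:lower}

Our hard instances use transversal matroids. Such a matroid is given by a bipartite graph between elements and \emph{rows}, and a set of elements is independent if it can be matched into the rows.

\begin{theorem}\label{thm:lower}
Consider MMM with uniform acquisition costs, transversal matroids and holding costs in $\{0,\infty\}$. There is a constant $\epsilon>0$ such that:
\begin{enumerate}
\item[(a)] for every sufficiently large fixed $T$, approximation within $\epsilon\log\log\log T$ is NP-hard;
\item[(b)] there is no polynomial-time algorithm with ratio $\epsilon\log\log\log r$ for all large $r$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log\log\log n)})$.
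\end{enumerate}
\end{theorem}

We first construct the arrangement of intervals, then the set cover instances, and finally combine the two.

\subsubsection{Schedules}

\begin{definition}
\emph{(Schedules.)} A \emph{$D$-schedule} consists of jobs and machines, each \emph{active} during an interval of time. For each color $c\in[D]$, a machine \emph{owns} at most one job with color $c$, and these jobs are distinct. A job may have several owners, with a different color at each. We require:
\begin{enumerate}
\item[(S1)] At every step, the active jobs can be assigned to distinct active machines owning them.
\item[(S2)] For every job and each of its owners, there is a step at which the job is active and this machine is its only active owner.
\end{enumerate}
A machine is \emph{full} if it owns $D$ jobs.
\end{definition}

A single machine with $D$ jobs at different times is a schedule. The difficulty is to have no more jobs than machines. Below, each job is handed from one machine to the next at geometrically decreasing distances from a target time, and the jobs of a machine use it at different scales of distance from its end.

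\begin{lemma}\label{lem:schedule}
For every $D\ge2$, there is a $D$-schedule with no more jobs than machines in which at least half of the machines are full. Its horizon, its number of machines and the time to construct it are at most $2^{2^{O(D\log D)}}$.
\end{lemma}
\begin{proof}
Consider the tree of all words over $[D]$ of length at most $D+1$. Number its nodes $1,2,\dots$ in postorder, and give the node with number $y$ the weight $4^y$. The root has weight $W\le4^{D^{D+2}}$. For $v\in[D]^{D+1}$, let $w_i(v)$, or just $w_i$, be the weight of its prefix of length $i$. Then $4\le w_{i+1}\le w_i/4$ for $0\le i\le D$.

The time steps are the integers in $(-W,3W]$, and all intervals are intersected with this horizon.
\begin{itemize}
\item A job is a pair $(v,z)$ with $v\in[D]^{D+1}$ and $z\in[3W]$. For $i\in[D]$, its \emph{$i$-th slot} is $[z-2w_i,\,z-2w_{i+1})$. The job is active in the union of its $D$ slots.
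\item A machine is a triple $(i,u,p)$ with $i\in[D]$, $u\in[D]^D$ and an integer $p\in(-W,3W]$. It is active in $[p-w/2,\,p]$, where $w$ is the weight of the prefix of $u$ of length $i-1$.
\item For $i\in[D]$, the \emph{$i$-th owner} of the job $(v,z)$ is the machine $(i,u,z-w_{i+1})$, where $u$ is $v$ with its $i$-th letter deleted. The deleted letter is the color of the job at this machine.
\end{itemize}
Thus the $i$-th owner of $(v,z)$ is active in $[z-w_{i+1}-w_{i-1}/2,\ z-w_{i+1}]$.

A machine and a color determine $v$, and then $z=p+w_{i+1}(v)$. So a machine owns at most one job of each color, and it is full if $1\le p\le2W$. This holds for half of the $4WD^{D+1}$ machines. The number of jobs is $3WD^{D+1}$.

For (S1), assign each job to its $i$-th owner during its $i$-th slot. That owner is active throughout the slot, since $w_{i-1}/2\ge2w_i$. If the job $(v,z)$ uses the machine $(i,u,p)$ at time $t$, then
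\[
w_{i+1}(v)<p-t<2w_i(v).
\]
Let $(v',z')$ be another job of this machine. The prefixes of $v$ and $v'$ of length $i$ are siblings in the tree, and we may assume that the one of $v$ comes first. The whole subtree of the other sibling is numbered after it, so $w_{i+1}(v')\ge4w_i(v)$. The two jobs therefore never use the machine at the same time.

For (S2), consider the $i$-th owner of $(v,z)$ and the step $t=z-w_i+1$. As $w_i\ge4w_{i+1}\ge16$, this step lies in the $i$-th slot. The owners with smaller index end at time $z-w_i<t$ or earlier. The owners with larger index start at time $z-w_i/16-w_i/2>t$ or later.
\end{proof}

\subsubsection{Colored Set Cover}

A \emph{$D$-colored} set cover instance has universe $[D]\times[q]$ for some $q$, and each of its sets contains at most one point $(c,y)$ of each color $c$. Its optimum $\opt$ is thus at least $q$.

We use the following standard consequence of the PCP theorem and parallel repetition~\cite{Raz,Feige}; see also~\cite[Chapter~16]{WS}. Given a formula of size $n$ and an integer $g\ge2$, one can construct in time $n^{O(\log g)}$ a $\Delta$-regular bipartite graph on a vertex set $V=V_1\cup V_2$, an alphabet $\Sigma$, and a map $\pi_{uv}:\Sigma\to\Sigma$ for each edge $uv$ with $u\in V_1$, where $\Delta,|\Sigma|\le g^{O(1)}$. A labeling $\sigma:V\to\Sigma$ satisfies the edge $uv$ if $\pi_{uv}(\sigma(u))=\sigma(v)$. If the formula is satisfiable, some labeling satisfies all edges. Otherwise, every labeling satisfies at most a fraction $1/g^2$ of them.

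The next lemma is the reduction of Lund and Yannakakis~\cite{LY}. We include the proof to keep track of the number of colors.

\begin{lemma}\label{lem:sc}
There is a constant $\kappa\in\mathbb N$ such that, given a formula of size $n$ and an integer $g\ge2$, one can compute in time $n^{O(\log g)}2^{g^{O(1)}}$ a number $\nu$ and a $2^{\kappa g}$-colored set cover instance with the following property. If the formula is satisfiable, then $\opt\le2\nu$. Otherwise, $\opt>g\nu/8$.
\end{lemma}
\begin{proof}
Choose $Z\subseteq\{0,1\}^\Sigma$ such that every assignment to at most $g$ coordinates extends to a member of $Z$. There are at most $(2|\Sigma|+1)^g$ such assignments, and a random vector extends each of them with probability at least $2^{-g}$. A greedy choice thus gives $|Z|=2^{O(g)}$.

The points are the pairs $(uv,z)$ of an edge and a vector $z\in Z$. For $u\in V_1$ and $\sigma\in\Sigma$, there is a set consisting of all $(uv,z)$ with $z_{\pi_{uv}(\sigma)}=0$. For $v\in V_2$ and $\sigma\in\Sigma$, there is a set consisting of all $(uv,z)$ with $z_\sigma=1$. Let $\nu=|V|$. A labeling satisfying all edges gives a set cover of size $\nu$.

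Conversely, a set cover of size at most $g\nu/8$ gives each vertex $v$ a list $L_v$ of labels. At most $\nu/4$ lists are longer than $g/2$. So for at least half of the edges $uv$, both lists have length at most $g/2$. For such an edge, $\pi_{uv}(L_u)$ meets $L_v$. Indeed, otherwise some $z\in Z$ is $1$ on the first set and $0$ on the second, and $(uv,z)$ is not covered. Drawing each label at random from its list thus satisfies an expected fraction of at least $2/g^2$ of the edges, so the formula is satisfiable.

Each set has at most $\Delta|Z|$ points, and each point lies in at most $2|\Sigma|$ sets. Hence $2^{O(g)}$ colors suffice to color the points greedily so that no set repeats a color. Let $q\le\opt$ be the size of the largest color class. Identify each class with a subset of $[q]$ and add the missing pairs $(c,y)$ as dummy points. For each $y\in[q]$, add the set of all dummy points $(c,y)$. This does not decrease the optimum and at most doubles it.
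\end{proof}

\subsubsection{The Reduction}\label{sec:red}

Given a $D$-schedule and a $D$-colored set cover instance, we define a transversal matroid. It has a row $(j,y)$ for every job $j$ and every $y\in[q]$, and two kinds of elements.
\begin{itemize}
\item Every row $(j,y)$ has a \emph{private element}, adjacent to this row only. It is available exactly when $j$ is not active.
\item For every machine $b$ and every set $C$, there is a \emph{set element} $(b,C)$, available exactly when $b$ is active. It is adjacent to $(j,y)$ if $b$ owns $j$ with a color $c$ such that $(c,y)\in C$.
\end{itemize}
The holding cost of an element is $0$ when it is available and $\infty$ otherwise. The rank equals the number of rows.

\begin{lemma}\label{lem:red}
There is a solution of finite cost that acquires every private element at most twice and makes at most $\opt$ acquisitions of set elements per machine. Every solution of finite cost acquires at least $\opt$ set elements of each full machine.
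\end{lemma}
\begin{proof}
Fix an optimal set cover. Lease all private elements, and the set elements of this cover on all machines, for their maximal intervals of availability. At any step, the rows of inactive jobs are matched to their private elements. By (S1), each active job $j$ has a machine $b$ to itself, at which it has some color $c$. Match $(j,y)$ to $(b,C)$, where $C$ is a set of the cover containing $(c,y)$. Distinct $y$ get distinct sets, since the instance is colored. So the leases form a cover, and the conversion in Lemma~\ref{lem:lease} makes at most one acquisition per lease.

Now let $b$ be full, let $(c,y)$ be a point, and let $j$ be the job of $b$ with color $c$. At the step given by (S2), the only available neighbors of the row $(j,y)$ are the elements $(b,C)$ with $(c,y)\in C$. The base at this step contains one of them. Hence the sets $C$ for which $(b,C)$ is ever acquired cover the universe.
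\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take the instance of Lemma~\ref{lem:sc} and the schedule of Lemma~\ref{lem:schedule} with $D=2^{\kappa g}$. Let $M$ be the number of machines. There are at most $M$ jobs and $q\le\opt$, so Lemma~\ref{lem:red} gives
\[
\tfrac12M\cdot\opt\ \le\ \OPT\ \le\ 2Mq+M\cdot\opt\ \le\ 3M\cdot\opt .
\]
Thus $\OPT\le6M\nu$ if the formula is satisfiable, and $\OPT>gM\nu/16$ otherwise. An approximation within $g/96$ decides satisfiability. The schedule has size and horizon at most $2^{2^{2^{O(g)}}}$.

For (a), choose the largest $g$ for which the horizon is at most $T$. Then $g=\Omega(\log\log\log T)$, and the reduction takes polynomial time. Appending steps in which all holding costs are zero makes the horizon exactly $T$.

For (b), choose $g=\lfloor\eta\log\log\log n\rfloor$, where the constant $\eta>0$ is small enough for the schedule to have size at most $n$. The running time and the rank are then $n^{O(\log\log\log\log n)}$, so $g=\Omega(\log\log\log r)$.
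\end{proof}

The same schedules give a lower bound for the linear relaxation that needs no complexity assumption.

\begin{theorem}
In the model of uniform acquisition costs, there are instances of arbitrarily large rank with $\OPT/\LP=\Omega(\log\log\log r)$.
\end{theorem}
\begin{proof}
Let $q=1$ and $D=2^g-1$. The points are the nonzero vectors of $\mathbb F_2^g$, and the sets are the complements of the linear hyperplanes. Fewer than $g$ hyperplanes have a common nonzero vector, so $\opt\ge g$. With the schedule of Lemma~\ref{lem:schedule}, we get $\OPT\ge gM/2$.

On their maximal intervals of availability, give value $1$ to the private elements and value $2^{1-g}$ to the set elements. This costs at most $4M$. By (S1), at every step the rows have disjoint groups of available neighbors, each of mass $1$. Choosing one element from each group gives a base, so the constraints of~\eqref{eq:lp} hold. Hence $\OPT/\LP\ge g/8$, and $\log\log\log r=O(g)$.
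\end{proof}

\section{Model of General Acquisition Costs}\label{sec:general}

We now let the spread grow. The threshold then moves from the triply logarithmic bound above to the logarithmic bound of Gupta et al.

\begin{theorem}\label{thm:gupper}
With acquisition costs of spread $A$, MMM can be approximated in polynomial time within $O(\log\min\{A,T\}+\log\log\log\min\{r,T\})$.
\end{theorem}
\begin{proof}
If $A\le T$, apply Lemma~\ref{lem:ratio}. Otherwise use the $O(\log T)$-approximation algorithm of~\cite{GTW}, which works for arbitrary acquisition costs.
\end{proof}

The second term is necessary by Theorem~\ref{thm:lower}. We show that the first one is necessary too.

\begin{theorem}\label{thm:glower}
There is a constant $\epsilon>0$ such that, for all fixed $A$ and $T$ with $\min\{A,T\}$ sufficiently large, it is NP-hard to approximate MMM with spread $A$ within $\epsilon\log\min\{A,T\}$.
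\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:sc} with the largest $g$ such that $D=2^{\kappa g}\le\min\{A,T\}$. Take the schedule with one machine, which is always active, and $D$ jobs, where the job of color $c$ is active at step $c$ only. In the matroid of Section~\ref{sec:red}, let private elements cost $1$ and set elements cost $A$. By Lemma~\ref{lem:red},
\[
A\cdot\opt\le\OPT\le A\cdot\opt+2Dq\le3A\cdot\opt .
\]
So an approximation within $g/48$ decides satisfiability.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined, up to constant factors, how well a matroid base can be maintained in polynomial time when every change has the same price. This answers the question of Gupta, Talwar and Wieder. We have also determined how the threshold depends on the spread of the acquisition costs.

Several questions remain open.
\begin{itemize}
\item Our algorithm applies to all matroids and so improves the ratio for multistage spanning tree. Our lower bounds use transversal matroids, and we do not know whether graphic matroids admit a constant ratio.
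\item Our results are offline, since the core of an interval depends on its future. In the spirit of~\cite{BEST}, one may ask which kind of lookahead suffices for a sublogarithmic competitive ratio.
\item Lemmas~\ref{lem:glue} and~\ref{lem:size} use little beyond submodularity. It would be interesting to find packing analogues, for instance to reduce the recourse of the matroid rounding schemes in~\cite{FKLS}.
\end{itemize}

\end{document}
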